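\documentclass[reprint,amsmath,amssymb,prx,aps,floatfix]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\llbr}{[\![}
\newcommand{\rrbr}{]\!]}
\providecommand{\ket}[1]{\lvert #1\rangle}
\providecommand{\bra}[1]{\langle #1\rvert}
\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\CNOT}{\operatorname{CNOT}}
\newcommand{\ZM}{\mathbb{Z}_M}

\begin{document}

\title{Block-Level Fault-Tolerant Quantum Simulation at Full Code Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The usual parity circuit for an encoded Pauli rotation has circuit
distance one. For the non-CSS $\llbr8,3,3\rrbr$ code, Chen and
Rengaswamy recently suppressed both logical error sectors only by
assuming an ideal phase gate, ideal flag couplings, and $Z$-biased
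noise. We remove all three assumptions and use no postselection. For
their Clifford benchmark, we give a 14-qubit circuit that corrects
every single fault and has a proven pseudo-threshold of at least
$1.5\times10^{-4}$ under depolarizing gate noise. We then treat every
stabilizer code, every logical Pauli axis, and every angle
$2\pi\kappa/M$. Splitting the parity ancilla into additive shares
modulo $M$ gives an exact, deterministic rotation that tolerates as
many faults as the code corrects errors. For a fixed code its size is
$O(\log M)$, and we prove that $\Omega(\log M/\log\log M)$ gates are
necessary, even with adaptivity and postselection. Finally, when
postselection is allowed, a rotation by $\theta$ has an exact
fault-tolerant implementation if and only if $e^{i\theta}$ is an
algebraic number.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Product formulas reduce Hamiltonian simulation to a sequence of Pauli
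rotations $R_P(\theta)=\exp(-i\theta P/2)$. On a stabilizer code, each
rotation can be executed as one block. The parity of a physical
representative of $P$ is computed, a phase is applied, and the parity
is uncomputed~\cite{transvections}. This requires no native logical
gates, which makes it attractive for high-rate and non-CSS codes.
However, one phase fault on the parity ancilla becomes the logical
error $P$.

Chen and Rengaswamy examined this problem on the $\llbr8,3,3\rrbr$ code
at $\theta=\pi/2$~\cite{source}. Flags, resource verification, and
postselection each left one logical sector unprotected. Both sectors
showed a pseudo-threshold only in a diagnostic limit with an ideal
phase gate, ideal flag couplings, and purely $Z$-type noise on the
parity network. They left open how to remove these assumptions, and in
particular how to protect a central rotation of general angle.

Several constructions address parts of this question. Pieceable fault
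tolerance~\cite{yoder}, concatenation~\cite{jochym}, and flagged
gates~\cite{fewqubits} protect selected gates such as $\CZ$, $T$, and
CCZ. Dasu and Criger implement $\pi/2^l$ rotations on CSS codes with
$O(l)$ gates at fault distance two, and reach distances three and four
for Clifford instances~\cite{dasu}. Bharti, Haug, and Tanggara give
$T$ gates tolerating one fault on two specific codes~\cite{bharti}.
Dyadic rotations can also be obtained from postselected resource
states, through distillation~\cite{jones,duclos,campbell} or through
cultivated catalysts on $O(2^l)$ logical qubits~\cite{xu}. Other
rational angles occur as native gates of permutation-invariant
codes~\cite{kubischta,ouyang} and dihedral surface
codes~\cite{warman}, into which the data must be switched. In the
opposite direction, Lu and Liu proved that unitary circuits detecting
every single fault realize only countably many angles~\cite{lu}. To our
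knowledge, neither the set of realizable angles nor the minimum cost of
a fine rotation has been determined.

We establish three results.
\begin{enumerate}
\item The benchmark of Ref.~\cite{source} has a deterministic 14-qubit
implementation that tolerates one arbitrary fault at any location; see
Sec.~\ref{sec:833}.

\item On any stabilizer code of distance $d\ge2t+1$, every rotation by
$2\pi\kappa/M$ about a logical Pauli of weight $w$ has an exact,
deterministic implementation tolerating $t$ faults. It costs one
error-correction step and $O(wt^4\log M)$ further operations in the
worst case. The logarithmic cost of Ref.~\cite{dasu} thus extends from
detection of one fault to correction of $t$ faults, from CSS codes to
all stabilizer codes, and from powers of two to all denominators; see
Sec.~\ref{sec:rational}.

\item This dependence on $M$ is optimal up to a factor $\log\log M$.
Moreover, the angles realizable with postselection are precisely those
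for which $e^{i\theta}$ is algebraic. This turns the countability
theorem of Ref.~\cite{lu} into a characterization; see
Sec.~\ref{sec:angles}.
\end{enumerate}

All results are analytical. Section~\ref{sec:overhead} gives resource
counts, and Sec.~\ref{sec:discussion} describes the remaining
limitations.

\section{Preliminary background}
\label{sec:prelim}

\subsection{Stabilizer codes and Pauli rotations}

Let $\Pi$ project onto an $n$-qubit stabilizer code of distance
$d\ge2t+1$, where $t\ge1$. Let $P$ be a Hermitian representative of a
nontrivial logical Pauli operator, and set $\Pi_\pm=\Pi(I\pm P)/2$. Up
to a global phase,
\begin{equation}
 R_P(\theta)\Pi=\Pi_++e^{i\theta}\Pi_-.
 \label{eq:rotation}
\end{equation}
Phases of Pauli errors are omitted.

\subsection{Circuit-level fault tolerance}

A \emph{gadget} is a finite circuit of arbitrary one- and two-qubit
gates, together with single-qubit preparations and measurements in the
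$Z$ or $X$ basis. Connectivity is unrestricted. Classical processing is
reliable and may select later operations. The \emph{size} is the
largest number of operations in any run.

Every operation and every waiting qubit is a fault location. A fault
acts arbitrarily on the qubits of its location, so by linearity it
suffices to consider Pauli faults. We regard discarded qubits as
measured. A \emph{branch} fixes all measurement outcomes. Together with
the faults, it determines a Kraus operator $K$ on the data.

A gadget for $U$ is \emph{$t$-fault-tolerant} if, for every Pauli input
error $E$ of weight $r$ and every set of $s$ faults with $r+s\le t$,
each accepted branch satisfies
\begin{equation}
 KE\,\Pi=FU\Pi,
 \label{eq:ft}
\end{equation}
where $F$ is a linear combination of Pauli operators of weight at most
$s$. The gadget is \emph{deterministic} if every branch is accepted. A
\emph{heralded} gadget may reject on the basis of its measurement
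record, but must accept with nonzero probability in the absence of
errors.

Equation~\eqref{eq:ft} requires the gadget to remove incoming errors
itself. Such gadgets therefore compose without an ideal cleanup between
them. Suppose that $J$ deterministic gadgets, each with at most
$\Lambda$ locations, act in sequence on a codeword, and that locations
fail independently with probability $p$. The output is correctable
unless some two consecutive gadgets contain more than $t$ faults. Hence
\begin{equation}
 P_L\le J\binom{2\Lambda}{t+1}p^{t+1}.
 \label{eq:sequence}
\end{equation}

\subsection{Standard primitives}

We use the following known circuits, where $s\le t$ counts faults.
\begin{enumerate}
\item[(P1)] A verified cat state measures any stabilizer so that $s$
faults add errors on at most $s$ data qubits and may corrupt the
outcome. A cat state is rejected and prepared again only if its
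preparation or verification contains a fault~\cite{shor96,gottesman}.

\item[(P2)] A stabilizer code with one logical qubit and $d\ge2t+1$
admits preparation of logical $\ket0$ with at most $s$ errors, and a
logical $Z$ measurement that is correct when $r+s\le t$. It also admits
error correction that fixes codewords when $s=0$ and maps \emph{any}
input to a combination of codewords with at most $s$
errors~\cite{gottesman}.

\item[(P3)] Store $a\in\ZM$ in $L=\lceil\log_2M\rceil$ qubits. Modular
addition, the controlled reflection $a\mapsto M-1-a$, and the test
$a<M$ take $O(L)$ gates and scratch qubits~\cite{vedral,cuccaro}. So
does exact unitary preparation of
$\ket u=M^{-1/2}\sum_{a\in\ZM}\ket a$~\cite{shukla}.
\end{enumerate}

\section{Circuit-level construction for the
\texorpdfstring{$\llbr8,3,3\rrbr$}{[[8,3,3]]} code}
\label{sec:833}

\subsection{Code description}

We label the qubits as in Ref.~\cite{source}. The stabilizer contains
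$S_1=X^{\otimes8}$ and $S_2=Z^{\otimes8}$, and every Pauli operator of
weight one or two has a nonzero syndrome. A $Z$-type operator with zero
syndrome therefore has weight $0$, $4$, or $8$. Call the supports of
weight four \emph{planes}. Two distinct planes share at most two
qubits, since otherwise the product of their operators would have
weight two.

Let $P=\prod_{i\in A}Z_i$ for a plane $A$. The main benchmark of
Ref.~\cite{source} has $A=\{1,5,6,7\}$.

We need an ordering $q_1,\ldots,q_8$ in which no four consecutive
qubits among $q_1,\ldots,q_7$ form a plane. Put the qubits of $A$ at
positions $2,3,4,7$. The windows starting at positions 1 and 2 then
meet $A$ in three qubits, so they are not planes. Choose $q_4,q_5,q_6$
first. At most one plane contains these three qubits; if its fourth
qubit lies in $A$, place that qubit at position 2. This excludes the
other two windows. For the benchmark we take
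\begin{equation}
 (q_1,\ldots,q_8)=(2,1,6,5,3,4,7,8).
 \label{eq:order}
\end{equation}

We also use the Chao--Reichardt round for this
code~\cite{twoextra,source}. It measures five weight-six generators,
each with two ancillas and eight gates. At the first nontrivial outcome
it measures all five without flags and applies a correction. On a
codeword, one fault leaves at most one error. If that fault raises no
flag, the error already has weight at most one, up to a stabilizer,
before the correction.

\subsection{Encoded Trotter implementation}

An error $X_i$ with $i\in A$ reverses the rotation:
$R_P(\theta)X_i=X_iR_P(-\theta)$. Errors just before and just after the
block thus have the same syndrome but require different recoveries.
Flags that only verify the intervening circuit see neither error. We
separate the two cases by measuring a code stabilizer \emph{inside} the
block.

With $\mathsf S=\operatorname{diag}(1,i)$, we use the round-robin form
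of the rotation (compare Refs.~\cite{yoder,fewqubits}),
\begin{equation}
 R_P(\pi/2)\propto\prod_{i\in A}\mathsf S_i
 \prod_{\{i,j\}\subset A}\CZ_{ij}.
\end{equation}
The right side multiplies a string of weight $k$ on $A$ by
$i^{k^2}=i^{k\bmod2}$, as required. Every factor commutes with $S_2$.
Arrange the six $\CZ$ gates in three layers of disjoint pairs. For the
benchmark these are $(15)(67)$, $(16)(57)$, and $(17)(56)$.

Fix $a\in A$, with $a=1$ for the benchmark. Each gate $\CZ_{aj}$ is
\emph{guarded} by the $Z$-flag gadget of Ref.~\cite{fewqubits}. An
ancilla $h$ is prepared in $\ket+$, the gates
\begin{equation}
 \CNOT_{h\to a},\quad\CZ_{aj},\quad\CZ_{hj},\quad\CNOT_{h\to a}
 \label{eq:guard}
\end{equation}
are applied in this order, and $h$ is measured in the $X$ basis. The
four gates multiply to $\CZ_{aj}\otimes I_h$.

On the data, a fault in Eq.~\eqref{eq:guard} is a Pauli error on
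$\{a,j\}$ after $\CZ_{aj}$. If this error is $Z_aZ_j$, the guard is
raised. Indeed, a fault on either CNOT is equivalent to an error on $a$
alone, before or after $\CZ_{aj}$, and a fault on $\CZ_{hj}$ produces
no $Z_a$ component. The error must therefore be $Z_aZ_j$ directly after
the second gate, and the last CNOT copies $Z_a$ to $Z_h$. A fault on a
waiting qubit is equivalent to a fault on an adjacent operation.

The complete gadget is as follows.
\begin{enumerate}
\item For each $i\in A$, prepare a flag $f_i$ in $\ket0$ and apply
$\CNOT_{i\to f_i}$.
\item Apply the first $\CZ$ layer.
\item Measure $S_2$ by CNOTs from $q_1,\ldots,q_8$ to an ancilla in
$\ket0$, with outcome $\sigma$. A flag in $\ket+$ controls CNOTs onto
this ancilla after the gate from $q_1$ and before the gate from $q_8$.
Its $X$-basis outcome is $\eta$.
\item Apply the other two layers and the four $\mathsf S$ gates.
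\item Repeat each $\CNOT_{i\to f_i}$ and measure the flags in the $Z$
basis, with outcome vector $f$.
\item If any outcome so far is nontrivial, measure the syndrome without
flags and apply the recovery determined by Lemma~\ref{lem:record}.
Otherwise run a Chao--Reichardt round, adding to its unflagged lookup
table the three errors $Z_iZ_j$ with $i,j\in A\setminus\{a\}$.
\end{enumerate}
An unlisted record receives no correction, and no run is discarded.
Apart from the four flags $f_i$, two reusable ancillas suffice.

\subsection{Complete single-fault analysis}

An \emph{event} is one input error, one fault in steps 1--5, or the
absence of both. Its \emph{record} consists of $f$, $\sigma$, $\eta$,
and the three guard outcomes.

\begin{lemma}
\label{lem:record}
The record and syndrome of an event determine its data error after
step 5, up to a stabilizer. If the record is trivial, the error is
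equivalent to one of weight at most one, or to $Z_iZ_j$ on an unguarded
pair.
\end{lemma}

\begin{proof}
Let $x$ be the set of data qubits on which the error is $X$ or $Y$. The
syndrome gives the parity of $|x|$ through $S_2$. Write
$T_k=Z_{q_{k+1}}\cdots Z_{q_8}$, so that $T_0=S_2$.

\emph{Case $\eta=1$.} The fault lies in step 3. At the end of that step
the error is equivalent to $T_k$ with $0\le k\le7$, or to one of
$X_{q_k}T_k$ and $X_{q_k}T_{k-1}$ with $2\le k\le7$. In the latter case
$f$ identifies $k$ whenever $q_k\in A$. The two candidates then differ
by $Z_{q_k}$, also after step 4, and have different syndromes.

If $f=0$, then either $x$ is empty or $k\in\{5,6\}$, and the parity of
$|x|$ separates these possibilities. Two different $T_k$ differ on an
interval within $q_1,\ldots,q_7$, which is not a plane. The four errors
with $k\in\{5,6\}$ agree outside two qubits. In each group the
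syndromes are therefore distinct.

\emph{Case $\eta=0$.} The only nontrivial strings that can leave the
syndrome ancilla are $T_1=Z_{q_1}S_2$ and $T_7=Z_{q_8}$, and any data
error accompanying them is on the same qubit. A $Z$ error on $f_i$
spreads only to qubit $i$. Up to $S_2$, the event is thus a Pauli error
on one data qubit between layers, or on a pair directly after its $\CZ$
gate. In particular $|x|\le2$, with equality exactly when $f$ has
weight two. The record and syndrome hence determine $|x|$.

If $|x|=2$, then $f$ identifies the faulty $\CZ$ gate. The candidates
differ only by $Z$ operators on that pair, so their syndromes are
distinct.

If $|x|=0$, the error is $I$, a single $Z$, or $Z_iZ_j$ from a faulty
$\CZ_{ij}$. Two such errors have equal syndromes only if they coincide
or occupy complementary pairs of $A$. Exactly one of two complementary
pairs is guarded, so the guard outcomes distinguish them.

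Suppose $x=\{i\}$. If $f\ne0$, it identifies $i$. If $f=0$, then
$i\notin A$, or the event precedes the first layer, or it follows the
last. The error is then a single-qubit error on $i$, possibly
multiplied by $P$, so the syndrome identifies $i$. For $i\notin A$ the
factor $P$ is absent, and the error is determined. For $i\in A$, let
$j_1,j_2,j_3$ be its partners in the three layers. The error is
$W_{i,\ell}$ or $Z_iW_{i,\ell}$, where
\begin{equation}
 W_{i,\ell}=X_i\prod_{\ell<\ell'\le3}Z_{j_{\ell'}},
 \qquad0\le\ell\le3.
 \label{eq:W}
\end{equation}
An event between layers $\ell$ and $\ell+1$ gives index $\ell$, and a
fault within layer $\ell$ gives index $\ell-1$ or $\ell$. Two distinct
errors of this form have equal syndromes only if they differ by $P$,
which requires the indices $0$ and $3$. Index $0$ arises before step 3
and gives $\sigma=1$. Index $3$ arises after step 3 and gives
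$\sigma=0$.

Finally, a trivial record excludes $|x|=2$, the guarded pairs, and the
indices $\ell<3$. This proves the second claim.
\end{proof}

\begin{theorem}
\label{thm:833}
The 14-qubit gadget above is deterministic and $1$-fault-tolerant for
$R_P(\pi/2)$. If the input is a codeword and every gate fails
independently with probability $p$, then
\begin{equation}
 P_{L,X},\ P_{L,Z}\le6555\,p^2.
 \label{eq:833bound}
\end{equation}
With equally noisy preparations and measurements, the bound is
$13203\,p^2$.
\end{theorem}

\begin{proof}
A nontrivial record means that the one permitted event has occurred.
Step 6 is then fault-free and removes the error by
Lemma~\ref{lem:record}.

Suppose the record is trivial. The three added table entries commute
with both $S_1$ and $S_2$, which no single-qubit error does, and their
syndromes are distinct and nonzero. A fault-free round therefore
removes every error allowed by the lemma. If instead the fault lies in
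the round, its input is a codeword, the added entries are not used, and
at most one error remains.

Steps 1--5 contain eight flag CNOTs, twelve gates in guarded $\CZ$
gadgets, three bare $\CZ$ gates, ten gates for $S_2$, and four
$\mathsf S$ gates. Step 6 contains at most $40+30$ extraction gates and
eight correction gates. A run thus has at most $115$ gates, and failure
requires two faults. A union bound gives $\binom{115}{2}p^2$. There are
at most $24$ ancilla uses, so including preparations and measurements
gives $\binom{163}{2}p^2$.
\end{proof}

Equation~\eqref{eq:833bound} covers the depolarizing gate-noise model
of Ref.~\cite{source}. Both failure rates lie below $p$ for all
$0<p\le1.5\times10^{-4}$. The theorem also applies to the benchmark
$Z_2Z_4Z_5Z_6$. For $X_4X_5X_7X_8$, conjugate steps 1--5 and the added
table entries by $H^{\otimes8}$. This preserves the code properties
used above and adds 16 gates.

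\section{Rational angles on arbitrary stabilizer codes}
\label{sec:rational}

\subsection{A shared parity ancilla}

Let $\theta=2\pi\kappa/M$ with integers $\kappa$ and $M\ge2$, and set
$\omega=e^{2\pi i/M}$ and $m=2t+1$. After single-qubit Clifford gates
we may assume $P=Z_1\cdots Z_w$. We must multiply each basis state
$\ket x$ by $\omega^{\kappa b}$, where $b=x_1\oplus\cdots\oplus x_w$.

Replace the parity ancilla by $m$ \emph{shares} $a_i\in\ZM$, and
represent $b\in\{0,1\}$ by
\begin{equation}
 \ket{\overline b}\propto
 \sum_{a_1+\cdots+a_m\equiv b-t-1}\ket{a_1,\ldots,a_m}.
 \label{eq:shares}
\end{equation}
Reflecting every share by $a_i\mapsto-1-a_i$ changes the sum to
$(1-b)-t-1$. Reflections controlled by $x_j$ therefore act as a CNOT
from data qubit $j$ to the parity. For $e\in\ZM^m$, write
$Z^e\ket a=\omega^{e\cdot a}\ket a$. Then
\begin{equation}
 Z^{(\kappa,\ldots,\kappa)}\ket{\overline b}
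 =\omega^{-\kappa(t+1)}\omega^{\kappa b}\ket{\overline b}.
 \label{eq:phase}
\end{equation}
This is the central rotation. It consists of the gates
$\operatorname{diag}(1,\omega^{\kappa2^\nu})$ on bit $\nu$ of each
share.

Equation~\eqref{eq:shares} is a phase-flip repetition code over $\ZM$.
The reflection and phase obey the dihedral relation also used in
Refs.~\cite{kubischta,warman}. Accumulating a parity by conditional
reflections of additive shares is borrowed from Boolean-to-arithmetic
mask conversion in cryptography~\cite{goubin,schneider}. The link
between phase errors and classical leakage is developed, in the
opposite direction, in Ref.~\cite{lacerda}.

\subsection{Reduction to diagonal faults}

We correct both bit flips and phase errors by voting. A \emph{vote}
compares every pair of $m$ items and \emph{marks} each item that
disagrees with at least $t+1$ others.

\begin{lemma}
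\label{lem:vote}
Suppose each item carries an error value, and a fault-free comparison
reports whether two values are equal without changing them. Assign each
of at most $t$ faults to at most one item, with a fault in a comparison
assigned to one of the compared items or to none. Let $B$ be the set of
assigned items, and suppose that items outside $B$ have value zero.
Then no item outside $B$ is marked. A fault-free vote marks exactly the
items with nonzero values.
\end{lemma}

\begin{proof}
Let $i\notin B$ disagree with $i'$. If $i'\in B$, choose a fault
assigned to $i'$. Otherwise the comparison of $i$ and $i'$ contains a
fault assigned to no item; choose that fault. Distinct $i'$ give
distinct faults, so $i$ has at most $t$ disagreements. In a fault-free
vote, at least $t+1$ values are zero, which proves the second claim.
\end{proof}

A \emph{register} is a support qubit, a share, or one additional test
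register with values in $\ZM$. As in Shor's code~\cite{shor95}, we
store each register in a repetition code,
$V\ket a=\ket a^{\otimes m}$. The $\rho$th copies of all registers form
\emph{rail} $\rho$.

A \emph{rail vote} treats each bit of a register separately. It
compares two copies by measuring $ZZ$ with a fresh ancilla and two
CNOTs. After all comparisons, it flips the marked copies. Operations on
registers are performed by the following \emph{cells}.
\begin{enumerate}
\item[(C1)] \emph{Addition, subtraction, or controlled reflection.}
Take a rail vote on each operand. Apply the gate separately on each
rail, with fresh scratch qubits.

\item[(C2)] \emph{Phase.} Take a rail vote and apply the phase gates on
rail 1.

\item[(C3)] \emph{Preparation.} A basis state is prepared separately on
each rail. For $V\ket u$, prepare $\ket u$ on rail 1 and copy it to the
other rails by CNOTs. Then run $t$ rounds of checks. Each round
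compares all bits of neighboring rails and tests $a<M$ on each rail.
Restart if a check fails.

\item[(C4)] \emph{Test.} Take a rail vote, invert the copying and the
preparation of $\ket u$, and measure. Report whether the result is
zero.
\end{enumerate}
A fault on a waiting register is charged to the next cell acting on
that register. A cell is \emph{faulty} if it contains, or is charged
with, a fault.

Fix a branch with at most $t$ faults. Assign each fault to the rail
whose qubits or scratch qubits it touches, if there is one. Faults in
the unchecked first stage of preparing $V\ket u$, and faults after the
vote in (C4), are assigned to no rail. No other location in a cell
touches two rails. Let $D$ be the set of assigned rails. Call a vector
\emph{regular} if it has the form $X^\xi V\ket\chi$, where the
bit-flip pattern $\xi$ is supported on the rails in $D$.

\begin{lemma}
\label{lem:cells}
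On a regular vector, a fault-free cell performs its ideal operation on
$\ket\chi$ and leaves no bit flips on its operands. A faulty cell of
type (C1)--(C3) gives a linear combination of regular vectors. In each
of them the ideal operation is followed by a diagonal operator on the
operands, and the bit flips of other registers are unchanged. The
coefficients do not depend on $\chi$. Testing or discarding a register
that is unentangled in $\ket\chi$ multiplies the remaining state by a
scalar, even with faults.
\end{lemma}

\begin{proof}
Every Pauli $Z$ on a copy of a register acts through $V$ as a diagonal
operator on that register. In a rail vote the copies are only controls
of CNOTs. A fault there adds bit flips only on its assigned rail, and
adds $Z$ operators only on that register. The comparison outcomes
depend on $\xi$ and the faults, but not on $\chi$. By
Lemma~\ref{lem:vote}, corrections act only on $D$, and a fault-free
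vote removes all bit flips of the register. This proves the first
claim.

Now consider the gate $G$ of a faulty cell (C1), extended to a
permutation of all bit strings. Rails outside $D$ hold valid values and
apply $G$ correctly. Whatever happens on the other rails can be written
as $G$ followed by an operator on their copies of the operands. Expand
that operator in Paulis. Its $X$ parts lie on $D$, and its $Z$ parts
act as diagonal operators. Diagonal operators from the vote remain
diagonal when moved past $G$. The same argument applies to (C2).

Preparation of a basis state can flip bits only on $D$. An accepted
preparation of $V\ket u$ has $t+1$ stages, so one stage is fault-free.
After that stage the register lies in the span of $\ket a^{\otimes m}$
with $a<M$. Every vector in this span equals $V\Delta\ket u$ for a
diagonal $\Delta$. Later checks act diagonally outside $D$, and their
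action on $D$ is again expanded in Paulis.

Finally, $X^\xi V$ is a tensor product over registers. A register
unentangled in $\ket\chi$ is therefore physically unentangled, which
proves the last claim.
\end{proof}

The cells thus produce, from arbitrary faults, the purely diagonal
noise that Ref.~\cite{source} had to assume. Every diagonal operator is
a linear combination of products of Pauli $Z$ operators on the data and
operators $Z^e$ on the other registers. From now on we follow one term
of this expansion at a time. Terms inconsistent with the fixed outcomes
vanish.

\subsection{Phase-error correction on the shares}

Suppose the shares carry the error $Z^e$. We use two procedures, each
built from a constant number of cells.

\emph{Comparison of $i$ and $i'$.} Prepare the test register $y$ in
$\ket u$, add $y$ to $a_i$, subtract $y$ from $a_{i'}$, and apply (C4)
to $y$. The shifts preserve the sum of the shares. Changing variables
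in Eq.~\eqref{eq:shares} shows that the state before the test is
\begin{equation}
 Z^e\ket{\overline b}\otimes
 M^{-1/2}\sum_y\omega^{(e_{i'}-e_i)y}\ket y.
\end{equation}
The second factor is independent of $b$. It equals $\ket u$ if
$e_i=e_{i'}$ and is orthogonal to $\ket u$ otherwise. A faulty cell
changes only the frequency of $y$, the reported outcome, and the error
value of the one share, if any, on which it acts. In every term, $y$ is
unentangled when tested.

\emph{Repair of $i$ from $i'$.} Add $a_i$ to $a_{i'}$, discard share
$i$, prepare it again in $\ket u$, and subtract it from $a_{i'}$. After
the first addition the constraint in Eq.~\eqref{eq:shares} no longer
involves $a_i$. That share factors out with frequency $e_i-e_{i'}$,
independently of $b$. The subtraction restores $\ket{\overline b}$,
with $e_i$ replaced by $e_{i'}$ and all other values unchanged. Faulty
cells preserve this factorization and change only $e_i$ and $e_{i'}$.

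\subsection{The protected rotation}

The gadget has four stages.
\begin{enumerate}
\item \emph{Entry.} Apply the basis changes and copy each support qubit
to $m$ rails by CNOTs. This gives a larger stabilizer code, in which
each original qubit is a \emph{site} of $m$ qubits or of one qubit.
Measure its syndrome using (P1) until $t+1$ consecutive rounds agree,
for at most $(t+1)^2$ rounds. Apply a Pauli operator with the last
syndrome that occupies the fewest sites.

\item \emph{Share preparation.} Prepare $a_1=-t-1$. For each $i\ge2$,
prepare $a_i$ in $\ket u$ and subtract it from $a_1$. Run $t$ rounds of
comparisons of neighboring shares, and restart at any disagreement.

\item \emph{Compute, rotate, uncompute.} The \emph{ladder step} for $j$
takes a vote on the shares, repairs every marked share from an unmarked
one if there is one, and then reflects each share controlled on $x_j$.
Run the steps $j=1,\ldots,w$, apply the phase in Eq.~\eqref{eq:phase},
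and run the steps $j=w,\ldots,1$.

\item \emph{Exit.} Discard the shares. Undo the copying of each support
qubit, discard the copies, and undo the basis changes.
\end{enumerate}
Cat states, uniform registers, and the shared ancilla are each allowed
$t$ restarts in total, after which their checks are ignored. The
circuit is therefore bounded and never rejects the data. Each failed
attempt contains a fault, so with at most $t$ faults no failed check is
ignored.

\begin{theorem}
\label{thm:rational}
For every stabilizer code with $d\ge2t+1$, every logical Pauli $P$ of
weight $w$, and every $\theta=2\pi\kappa/M$, this gadget is
deterministic and $t$-fault-tolerant for $R_P(\theta)$. Its size is
\begin{equation}
 N_0+O(wt^4\log M),
\end{equation}
where $N_0$ is polynomial in $n$ and independent of $\theta$. It uses
$O(n+wt+t^2\log M)$ qubits.
\end{theorem}

\begin{proof}
Fix an input error of weight $r$, a set of $s\le t-r$ faults, and a
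branch.

\emph{Entry.} A Pauli operator commuting with the repetition checks is
equivalent to a Pauli operator of the original code on the same sites.
The larger code therefore corrects errors on any $t$ sites. Each fault
during entry affects at most one site. Among $(t+1)^2$ rounds there are
$t+1$ consecutive fault-free ones, so the stopping condition is met.
One of the final $t+1$ agreeing rounds is fault-free. The correction
cancels the error present during that round, which occupies at most $t$
sites. Each later fault leaves an error on at most one physical qubit.
We may thus replace the input error and the entry faults by faults on
waiting qubits after an ideal entry, with at most $s$ faults in total.
Lemma~\ref{lem:cells} now applies.

\emph{At most $t$ shares are ever in error.} Assign a faulty cell in a
repair from $i'$ to the share $i'$. Assign a faulty cell in the
unchecked part of share preparation to no share. Assign any other
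faulty cell to the share on which it acts, if any. Let $B$ be the set
of assigned shares. We claim that $e$ is supported on $B$ throughout
stage 3.

In the accepted share preparation, either the unchecked part or one of
the $t$ rounds has no faulty cell. Directly afterward, every surviving
term is $Z^e\ket{\overline0}$ with all $e_i$ equal. This is
proportional to $\ket{\overline0}$, so we may take $e=0$. Later faults
in comparisons and phase cells change $e$ only on $B$. By
Lemma~\ref{lem:vote}, applied to faulty cells, only shares in $B$ are
marked. A repair changes its marked target, and changes its source only
if it is faulty. It therefore changes $e$ only on $B$. Finally, moving
$Z^e$ past the reflections controlled by $x_j$ gives a diagonal
operator on $x_j$ and the shares in the support of $e$. A faulty
reflection adds a diagonal operator on $x_j$ and its own share, which
commutes with the remaining reflections of that step. The claim follows
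by induction.

\emph{Each fault harms at most one data qubit.} By the last argument, a
ladder step for $j$ adds a data error only of the form $Z_j$. Such
errors commute with all later ideal operations of stage 3. If the step
has no faulty cell, its vote marks exactly the shares with $e_i\ne0$.
The repairs then give $e=0$ before any reflection, so the step adds no
data error. It also removes all bit flips from register $j$.

After stage 3, every term is therefore $R_P(\theta)$ applied to the
input codeword, with these data errors, in product with a share state
proportional to $Z^e\ket{\overline0}$. Discarding the shares
contributes a scalar independent of the input.

Call a support qubit \emph{affected} if one of its two ladder steps has
a faulty cell, or if its site suffers a fault after its last cell. Call
any other data qubit affected if it suffers a fault while waiting. Each
fault is counted for at most one qubit, so at most $s$ qubits are
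affected. The exit acts separately on each site and returns every
unaffected qubit without error. This proves Eq.~\eqref{eq:ft}.

\emph{Size.} Without restarts, a cell has $O(t^2\log M)$ operations.
Each of the $2w$ ladder steps has $O(t^2)$ cells. All attempts at share
preparation together have $O(t^3)$ cells, and register restarts add
$O(t)$ cells. Since $w\ge d>t$, the total is $O(wt^4\log M)$. Entry and
exit give $N_0$. The larger code and one cat state use $O(n+wt)$
qubits, and the $m+1$ ancillary registers use $O(t^2\log M)$ qubits.
\end{proof}

\section{Admissible angles and minimum circuit size}
\label{sec:angles}

\subsection{A lower bound}

Lu and Liu observed that single faults span all infinitesimal changes
of the gates, so that fault detection prevents the logical action from
varying continuously~\cite{lu}. We apply this observation to one branch
of an adaptive circuit and combine it with a degree bound.

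We use two facts about a subset of $\mathbb R^\nu$ defined by
polynomial equations with rational coefficients and degree at most
$\delta\ge2$ (Ref.~\cite{bpr}, Chaps.~5, 12, and 13). Any two points of
a connected component are joined within it by a continuous path that is
differentiable at all but finitely many points. Each component contains
a point whose coordinates generate a number field of degree
$\delta^{O(\nu)}$.

\begin{theorem}
\label{thm:lower}
If $R_P(\theta)$ has a $1$-fault-tolerant gadget of size $N\ge2$,
deterministic or heralded, then $e^{i\theta}$ is algebraic of degree
$N^{O(N)}$. In particular, for $\theta=2\pi\kappa/M$ with
$\gcd(\kappa,M)=1$,
\begin{equation}
 N=\Omega\!\left(\frac{\log M}{\log\log M}\right).
\end{equation}
The constants do not depend on the code.
\end{theorem}

\begin{proof}
Fix an accepted fault-free branch with $K\Pi\ne0$. Keep its layout and
outcomes fixed, and regard its gates $G_j$ as variables. The matrix
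$C=\Pi K\Pi$ is linear in each $G_j$. After normalization factors are
dropped, its coefficients lie in $\mathbb Q(i)$. For each Pauli
operator $Q$ on the qubits of gate $j$, including the identity, let
$C_{j,Q}$ be obtained by replacing $G_j$ with $QG_j$. Consider the
equations
\begin{align}
 G_j^\dagger G_j&=I,& C&=\lambda(\Pi_++\alpha\Pi_-),\nonumber\\
 \lambda\lambda'&=1,& C_{j,Q}&=\lambda_{j,Q}(\Pi_++\alpha\Pi_-),
 \label{eq:system}
\end{align}
in the unknowns $G_j,\lambda,\lambda',\lambda_{j,Q},\alpha$. Their real
and imaginary parts form a rational system of degree at most $N$ in
$O(N)$ variables. The given gadget supplies a solution with
$\alpha=e^{i\theta}$, by Eq.~\eqref{eq:ft} and because
$\Pi F\Pi\propto\Pi$ for errors of weight at most one.

Along a differentiable path of solutions, expand
$\dot G_j=\sum_Qc_{j,Q}QG_j$. The product rule gives
\begin{equation}
 \dot C=\sum_{j,Q}c_{j,Q}C_{j,Q}=c\,(\Pi_++\alpha\Pi_-)
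\end{equation}
for a scalar $c$. On the other hand,
\begin{equation}
 \dot C=\dot\lambda(\Pi_++\alpha\Pi_-)+\lambda\dot\alpha\,\Pi_-.
\end{equation}
Both projectors are nonzero, so $c=\dot\lambda$ and
$\lambda\dot\alpha=0$. Since $\lambda\ne0$, the value of $\alpha$ is
constant on each connected component. The component of the given
solution contains a point over a number field of degree $N^{O(N)}$.
That field contains $\cos\theta$ and $\sin\theta$, which proves the
first claim. A primitive $M$th root of unity has degree
$\varphi(M)\ge\sqrt{M/2}$. Hence $N\log N=\Omega(\log M)$, which proves
the second.
\end{proof}

\subsection{Every algebraic phase is attainable}

For the converse, we represent $e^{i\theta}$ by an eigenvector of a
rational matrix, as in catalytic embeddings~\cite{amy}. We purify this
vector by polynomial multiplication, which generalizes Jones's
distillation of Fourier states by addition~\cite{jones}.

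\begin{theorem}
\label{thm:iff}
On any stabilizer code with $d\ge2t+1\ge3$, the logical rotation
$R_P(\theta)$ has a heralded $t$-fault-tolerant gadget if and only if
$e^{i\theta}$ is algebraic.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:lower}. Conversely, let
$\mu(x)$ be the monic minimal polynomial of $\alpha=e^{i\theta}$ over
$\mathbb Q$. Identify each element of $\mathbb C[x]/(\mu)$ with its
coefficient vector, stored in the amplitudes of a fixed number of
qubits. Let $\tau$ extract the coefficient of $x^{\deg\mu-1}$. The
polynomial $v(x)=\mu(x)/(x-\alpha)$ satisfies
\begin{equation}
 \tau(v)=1,\qquad gv\equiv g(\alpha)v\pmod\mu
 \label{eq:absorb}
\end{equation}
for every polynomial $g$. Define a linear map by
\begin{equation}
 \Gamma(\psi\otimes g_0\otimes\cdots\otimes g_t)
 =\bigl[\tau(g)\Pi_++\tau(xg)\Pi_-\bigr]\psi,
\end{equation}
where $g=g_0\cdots g_t$ and products are reduced modulo $\mu$. Set
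$\Gamma$ to zero on unused basis states. If \emph{at least one} $g_i$
is proportional to $v$, then so is $g$, by Eq.~\eqref{eq:absorb}. The
output is then a multiple of $(\Pi_++\alpha\Pi_-)\psi$, whatever the
other inputs are. If all inputs equal $v$, the multiple is
$\mu'(\alpha)^t\ne0$.

We next realize $\Gamma$ by a postselected Clifford+$T$ circuit. On the
codespace, $\Gamma=I\otimes\bra{\beta_0}+P\otimes\bra{\beta_1}$ for
rational vectors $\beta_0,\beta_1$. The operator
$I\otimes\ket0\bra{\beta_0}+P\otimes\ket0\bra{\beta_1}$ has Pauli
coefficients in $\mathbb Q(i)$. A positive integer multiple of it is
therefore a sum of an even number of Pauli operators with phases in
$\{\pm1,\pm i\}$. Adding canceling pairs makes this number a power of
two. Prepare a uniform selector by Hadamard gates, apply the selected
operator using Toffoli and Clifford gates, and repeat the Hadamard
gates~\cite{childs}. Postselecting all auxiliary qubits on zero gives a
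nonzero multiple of $\Gamma$.

Encode each auxiliary qubit in its own code block of distance at least
$2t+1$. Prepare the $t+1$ encoded, normalized copies of $v$ by separate
unprotected circuits, each followed by the error correction of (P2). At
least one copy is free of faults and hence exact. Every other copy is a
combination of encoded vectors with no more errors than it had faults.
Prepare the remaining auxiliary qubits using (P2).

All blocks together form a stabilizer code of distance at least $2t+1$.
Every Clifford or $T$ gate is a product of Pauli rotations by multiples
of $\pi/4$, so Theorem~\ref{thm:rational} implements the logical
circuit. At each step, the errors present and the new faults number at
most $r+s\le t$. Finally, measure the auxiliary blocks using (P2), and
accept if all outcomes are zero. Every accepted term is a multiple of
$R_P(\theta)\psi$ with at most $s$ errors, and the fault-free
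acceptance probability is positive.
\end{proof}

\section{Implementation implications and small-code overhead}
\label{sec:overhead}

For $M=2^L$, the reflection is bitwise complementation, so the
controlled reflections consist only of CNOTs. Hadamard gates prepare
$\ket u$, range tests are unnecessary, and an adder needs one scratch
qubit~\cite{cuccaro}. The numerator $\kappa$ enters only through the
$mL$ central phase gates. One layout therefore serves all $L$-bit
angles.

For a weight-four axis on the $\llbr8,3,3\rrbr$ code and $L\ge2$, the
gadget uses
\begin{equation}
 8+8+12L+1=17+12L
\end{equation}
qubits. These are the data, the extra copies of the support, four
registers on three rails, and one reusable ancilla. The entry cat
states fit in the registers before these are needed. Thus $T$ and
$\sqrt T$ rotations use 53 and 65 qubits in total. The concatenation
considered in Ref.~\cite{source} uses 72 data qubits before ancillas
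and leaves the phase gate unprotected. For the $T$ gate alone, the
special codes of Ref.~\cite{bharti} need only 32 or 33 qubits.

An arbitrary real angle can be rounded to $L$ bits with operator-norm
error at most $\pi/2^{L+1}$. For a fixed code there are $O(L^2)$
locations, including waits. Taking $L=\lceil(t+1)\log_2(1/p)\rceil$ in
Eq.~\eqref{eq:sequence} gives a total error per Trotter block of
\begin{equation}
 O\!\left(\bigl[p\log^2(1/p)\bigr]^{t+1}\right),
\end{equation}
in place of the first-order term $2p_{\mathrm{phase}}/3$ of
Ref.~\cite{source}. Fault-tolerant gate synthesis also reaches this
order in $p$, up to logarithms. At a rational angle, however, the
present gadget has no approximation error, and its size does not depend
on $p$.

\section{Discussion and open problems}
\label{sec:discussion}

\paragraph{Size of the pseudo-threshold.}
Theorem~\ref{thm:833} counts every pair of faults as a failure, so it
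gives only a lower bound on the pseudo-threshold. It does not show that
the crossing reaches the $10^{-3}$ scale found numerically in the
idealized limit of Ref.~\cite{source}. Faults on waiting qubits are
tolerated, but they are not included in the two numerical constants.
The general gadget is much larger, and its dependence on $t$ has not
been optimized.

\paragraph{Dynamic recovery.}
Both deterministic constructions use mid-circuit measurements and
feedforward. We have not analyzed their latency or their cost under
geometrically local connectivity.

\paragraph{Remaining gaps.}
For a fixed code, a factor $\log\log M$ separates
Theorems~\ref{thm:rational} and~\ref{thm:lower}. The acceptance
probability in Theorem~\ref{thm:iff} can be small, and a rejection may
destroy the data. We do not know whether every algebraic phase has a
deterministic gadget.

\section{Conclusion and outlook}

An encoded Trotter block can retain the error-correcting power of its
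code without ideal gates, noise bias, or postselection. Fourteen qubits
suffice for the Clifford benchmark on the $\llbr8,3,3\rrbr$ code. An
additively shared parity ancilla extends the protection to every
stabilizer code and every rational multiple of $\pi$, with nearly
optimal dependence on the denominator. Heralding extends it to all
algebraic phases, and no finite gadget protects any other angle
exactly. Reducing the constants and measuring the pseudo-thresholds are
the natural next steps.

\appendix

\section{Flag-conditioned lookup table}

Table~\ref{tab:lut} lists the correlated errors of
Lemma~\ref{lem:record} that arise from a single $X$ component or from
the $S_2$ measurement, for $A=\{1,5,6,7\}$. Syndromes refer to the
generators of Ref.~\cite{source},
\begin{gather*}
 X_1X_2Y_3Z_4Y_6Z_7,\quad Z_1Z_2X_4Y_5X_7Y_8,\\
 Z_3Y_4X_5Z_6Y_7X_8,\quad Z_2X_3X_5Y_6Z_7Y_8,\\
 X_2Z_4Z_5X_6Y_7Y_8.
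\end{gather*}
The entries added in step 6 are $Z_5Z_6$, $Z_5Z_7$, and $Z_6Z_7$, with
syndromes $11101$, $00011$, and $11110$. When $f$ has weight two, or
$\eta=1$ and $f\ne0$, the record identifies the faulty gate, and the
recovery follows by propagating its candidate errors.

\begin{table}[h]
\caption{Top: syndromes of the errors in Eq.~\eqref{eq:W}. For fixed
$i$, collisions occur only between $\ell=0$ and $\ell=3$, which have
different $\sigma$. Bottom: the twelve candidates for $\eta=1$ and
$f=0$, with the ordering in Eq.~\eqref{eq:order}.}
\label{tab:lut}
\begin{tabular}{lcccc}
\toprule
Error&$\ell=0$&$\ell=1$&$\ell=2$&$\ell=3$\\
\midrule
$W_{1,\ell}$&11000&10110&00101&01000\\
$Z_1W_{1,\ell}$&01000&00110&10101&11000\\
$W_{5,\ell}$&00111&10111&11010&01001\\
$Z_5W_{5,\ell}$&01001&11001&10100&00111\\
$W_{6,\ell}$&00101&01000&11000&10110\\
$Z_6W_{6,\ell}$&10110&11011&01011&00101\\
$W_{7,\ell}$&11010&01001&00111&10111\\
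$Z_7W_{7,\ell}$&10111&00100&01010&11010\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{lc@{\qquad}lc@{\qquad}lc}
\toprule
$I$&00000&$T_4$&11100&$X_3T_4$&01000\\
$T_1$&10001&$T_5$&01110&$X_3T_5$&11010\\
$T_2$&00001&$T_6$&00010&$X_4T_5$&11011\\
$T_3$&10010&$T_7$&01111&$X_4T_6$&10111\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
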